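\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Badly approximable quantum gates and Schmidt games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the set of angles $\theta$ for which every Clifford+$T$
circuit within $\ve$ of the rotation $R_z(\theta)$ uses at least
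$3\log_2(1/\ve)-O_\theta(1)$ $T$-gates is winning, and so has full
Hausdorff dimension. We also show that the matching upper bound, as
conjectured by Ross and Selinger, fails for almost every $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Single-qubit quantum gates are elements of $\PU(2)$, with the metric
$d(U,V)=\min_{|\lambda|=1}\|U-\lambda V\|$. Put
$R_z(\theta)=\operatorname{diag}(e^{-i\theta/2},e^{i\theta/2})$. The $24$
Clifford gates and the gate $T=R_z(\pi/4)$ generate a dense subgroup. Let
$\cT(U,\ve)$ be the least number of letters $T$ in a word in these
generators which lies within $\ve$ of $U$. The typical size of this
quantity is known.

\begin{thm}\label{typical}
For Haar-almost every $U\in\PU(2)$ one has
$\cT(U,\ve)=(3+o(1))\log_2(1/\ve)$ as $\ve\to0$.
\end{thm}

The upper bound comes from the Ramanujan property of Hecke operators, see
\cite{LPS,GGN,Sa,PSa}. The lower bound is a volume count, since only
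$O(2^t)$ gates can be written with $t$ letters $T$ \cite{MA}. To apply the
count at all scales at once one uses the Borel--Cantelli lemma, and this
costs $(1+o(1))\log_2\log_2(1/\ve)$. Let us call $U$ {\sl badly
approximable\/} if there is no such loss, that is, if for some $C=C(U)$
\begin{equation}\label{ba}
\cT(U,\ve)\ge3\log_2(1/\ve)-C\quad\text{for all }\ve>0 .
\end{equation}
Badly approximable real numbers form a set of full Hausdorff dimension
(Jarn\'ik \cite{J}), and in fact a winning set (Schmidt \cite{S}). The
same holds on spheres when all rational points are used as approximants
\cite{KM,FKMS}. It is natural to ask for such a theorem for gates.

The case most used in practice is that of the rotations $R_z(\theta)$. They
form a null set, so Theorem \ref{typical} says nothing about them. Ross and
Selinger \cite[\S8]{RS} found that rotations with
$\tan(\theta/2)\in\Q(\sqrt2)$ are unusually expensive, unless they are
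exactly representable. They conjectured that the count is
$K+4\log_2(1/\ve)$ for these, and $K+3\log_2(1/\ve)$ for all remaining
angles. With $K$ read as a bounded quantity, the second assertion is
\begin{equation}\label{rs}
\cT\big(R_z(\theta),\ve\big)=3\log_2(1/\ve)+O_\theta(1)
\quad\text{if }\tan(\theta/2)\notin\Q(\sqrt2).
\end{equation}
We are not aware of an earlier proof that \eqref{ba} holds for
uncountably many gates, diagonal or not.

\smallskip
Our first result is the Jarn\'ik--Schmidt theorem for rotations. The games
involved are recalled in \S\ref{games}. A subset of a manifold is {\sl
thick\/} if it has full Hausdorff dimension in every nonempty open set.

\begin{thm}\label{rotations}
The set of $\theta\in\R$ for which $R_z(\theta)$ is badly approximable is
absolute winning. In particular it is thick.
\end{thm}

Thus the lower bound in \eqref{rs} holds on a large set. The upper bound,
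on the other hand, is almost never true.

\begin{thm}\label{failure}
\begin{itemize}
\item[(a)] For Lebesgue-almost every $\theta$,
$$\limsup_{\ve\to0}
\frac{\cT\big(R_z(\theta),\ve\big)-3\log_2(1/\ve)}{\log_2\log_2(1/\ve)}\ge1 .$$
\item[(b)] For $3<\tau<4$, the set of $\theta$ with
$\limsup_{\ve\to0}\cT\big(R_z(\theta),\ve\big)/\log_2(1/\ve)\ge\tau$ has
Hausdorff dimension at least $4-\tau$.
\end{itemize}
\end{thm}

By (b), even the leading coefficient in \eqref{rs} is wrong on a set of
dimension one. We claim no novelty for the bare failure of \eqref{rs} at
angles of Liouville type; we believe that such examples have been noted by
Sano, Morisaki and Akibue. What Theorem \ref{failure} adds is the measure
and the dimension.

\smallskip
Theorem \ref{rotations} is a special case of a statement about integer
points on spheres. Let $K\subset\R$ be a totally real number field with
ring of integers $\cO$. Let $q$ be a totally positive definite quadratic
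form on $K^{d+1}$, and let $L\subset K^{d+1}$ be a finitely generated
$\cO$-module. We give $\R^{d+1}$ the Euclidean norm $|x|=\sqrt{q(x)}$. Let
$m_0,m_1,\dots\in K$ be totally positive, with norms $N_t=N_{K/\Q}(m_t)$
satisfying
\begin{equation}\label{lacunary}
N_{t+1}\ge\lambda N_t\quad\text{for some fixed }\lambda>1 .
\end{equation}
The approximants of level $t$ are the points of the finite set
$$Y_t=\big\{v/\sqrt{m_t}: v\in L,\ q(v)=m_t\big\}$$
on the unit sphere. For a $K$-subspace $P\subset K^{d+1}$, write $P_\R$ for
its real span and $S_P$ for the unit sphere of $P_\R$.

\begin{thm}\label{spheres}
If $\ell=\dim P\ge2$, then the set
\begin{equation}\label{target}
\Big\{x\in S_P:\ \liminf_{t\to\infty}
N_t^{\frac{\ell}{2\ell+2}}\dist(x,Y_t)>0\Big\}
\end{equation}
is hyperplane absolute winning in $S_P$.
\end{thm}

The expected size of $Y_t$ is $N_t^{(d-1)/2}$, which corresponds to the
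mean spacing $N_t^{-(d-1)/2d}$. The exponent in \eqref{target} equals this
critical one exactly when $P$ has codimension two. For example, taking
$K=\Q$, $L=\Z^{d+1}$ and $m_t=p^{2t}$ we get badly approximable points for
the problem of approximation by $\Z[1/p]$-points studied by Ghosh,
Gorodnik and Nevo \cite{GGN}.

\begin{cor}\label{padic}
Let $d\ge3$ and let $p$ be a prime. Consider the points $x\in S^d$ for
which there is $c>0$ such that
$$|x-v/p^t|\ge c\,p^{-t(1-1/d)}\quad\text{for all }t\ge0
\text{ and all }v\in\Z^{d+1}\text{ with }|v|=p^t.$$
They form a set of Hausdorff dimension at least $d-2$.
\end{cor}

We have not been able to decide whether the badly approximable gates have
full dimension in the whole group $\PU(2)$, nor whether $d-2$ can be
replaced by $d$ above. For $\PU(2)$ we can halve the Borel--Cantelli loss.

\begin{thm}\label{group}
The set of $U\in\PU(2)$ such that, for some $C$ and all $0<\ve<1/2$,
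$$\cT(U,\ve)\ge3\log_2(1/\ve)-\tfrac12\log_2\log_2(1/\ve)-C$$
is thick.
\end{thm}

Several ingredients of the proofs have a history. Projecting an approximant
of $R_z(\theta)$ to a thin circular segment, while its Galois conjugate
stays in a disc, is the starting point of \cite{RS}. Lemma \ref{simplex}
below is a curved version of the simplex lemma of Davenport and Schmidt,
see \cite{KTV}. The avoidance of algebraic sets in the hyperplane game is
treated in general in \cite{FKMS}. Holes around rational points of spheres
go back to Harman \cite{H}; see also \cite{Sa,BKS}. The proof of Theorem
\ref{group} combines the scheme of Peres and Schlag \cite{PSc} with the
Ramanujan bound.

\smallskip
{\em Organization of the paper.} Theorem \ref{rotations} is deduced from
Theorem \ref{spheres} in \S\ref{circuits}, and \S\ref{games} collects what
we need about games. In \S\ref{simplexsec} we show that, locally, the
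points to be avoided lie in sublevel sets of quadratic polynomials. The
proof of Theorem \ref{spheres} is finished in \S\ref{completion}. Theorems
\ref{failure} and \ref{group} are proved in \S\ref{gaps} and
\S\ref{whole}.

\section{Circuits and integer points on spheres}\label{circuits}

Identify $\SU(2)$ with the unit quaternions by sending
$\mathbf i,\mathbf j,\mathbf k$ to $-iZ,-iX,-iY$, where $X,Y,Z$ are the
Pauli matrices. Then $R_z(\theta)=\cos\frac\theta2+\mathbf
i\sin\frac\theta2$. If $U,V\in\PU(2)$ are represented by unit quaternions
$x,y$, then $d(U,V)=\min|x\pm y|$. We use the following data:
\begin{equation}\label{data}
K=\Q(\sqrt2),\quad q(x)=x_1^2+\dots+x_4^2,\quad L=\tfrac12\cO^4,\quad
m_t=(2+\sqrt2)^t .
\end{equation}
Here $N_t=2^t$ and $Y_t=-Y_t$. Multiplying $v$ by $2+\sqrt2$ shows that
\begin{equation}\label{nested}
Y_t\subset Y_{t+2}.
\end{equation}

\begin{prop}\label{link}
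If the unit quaternion $x$ represents $U$, then
$$\cT(U,\ve)\ge\min\{t\ge0:\dist(x,Y_t)\le\ve\}.$$
\end{prop}

\begin{proof}
The Clifford gates lift to the binary octahedral group. Its $48$ elements
have coordinates in $\{0,\pm\frac12,\pm\frac1{\sqrt2},\pm1\}$, so they lie
in $L$. One of them is $\zeta=(1+\mathbf i)/\sqrt2$, and
$T=(1+\zeta)/|1+\zeta|$ with $|1+\zeta|^2=2+\sqrt2$. Hence a word with
exactly $t$ letters $T$ equals $v/\sqrt{m_t}$, where $v$ is a sum of $2^t$
elements of the binary octahedral group. Such a word belongs to $Y_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rotations} assuming Theorem \ref{spheres}]
Take the data \eqref{data} and $P=K+K\mathbf i$, so that $\ell=2$. Suppose
that $x=R_z(\theta)$ belongs to \eqref{target}. By \eqref{nested}, $x$ lies
in none of the sets $Y_t$. So there is $c>0$ with
$\dist(x,Y_t)\ge c2^{-t/3}$ for all $t\ge0$, and Proposition \ref{link}
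gives \eqref{ba}. The map $\theta\mapsto R_z(\theta)$ is a local
diffeomorphism $\R\to S_P$, so the theorem follows from Proposition
\ref{properties} below.
\end{proof}

Corollary \ref{padic} follows similarly. One takes $\ell=d-1$ and removes
the countable set $\bigcup_tY_t$ from \eqref{target}.

\begin{remark}
Other arithmetic gate sets are covered in the same way. The $V$-gates, for
instance, correspond to $K=\Q$, $L=\Z^4$, $m_t=5^t$, and the bound is
$3\log_5(1/\ve)-C$. By the intersection property of winning sets, a thick
set of angles satisfies countably many such bounds simultaneously.
\end{remark}

\section{Schmidt games}\label{games}

For an affine hyperplane $\cL\subset\R^e$, let $\cL^{(r)}$ be its closed
$r$-neighborhood. The {\sl hyperplane absolute game\/} of \cite{BFKRW} has
a parameter $0<\beta<1/3$ and two players, Alice and Bob. Bob opens with a
closed ball $B_1\subset\R^e$. Given his ball $B_i$ of radius $\rho_i$,
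Alice names a set $\cL^{(r)}$ with $r\le\beta\rho_i$. Bob answers with a
closed ball $B_{i+1}\subset B_i\sm\cL^{(r)}$ of radius at least
$\beta\rho_i$. A set $E$ is {\sl hyperplane absolute winning\/} (HAW) if
for every $\beta$ Alice can force $E\cap\bigcap_iB_i\ne\varnothing$. When
$e=1$ this is McMullen's {\sl absolute winning\/} property \cite{Mc}.

To play on an open set one requires $B_1$ to lie in that set. The
extension to manifolds is due to Kleinbock and Weiss \cite{KW}. A subset of
a $C^1$ manifold is HAW if, for some family of charts covering the
manifold, its image in each chart is HAW on the range of that chart.

\begin{prop}[{\cite{BFKRW}, \cite[\S3]{KW}}]\label{properties}
The HAW property does not depend on the family of charts. HAW sets are
thick, and a countable intersection of HAW sets is HAW.
\end{prop}

Alice will have to deal with many levels $t$ at the same time, and for this
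we use the {\sl hyperplane percentage game\/} of \cite{BFS}. In that game
she may name any finite list of sets $\cL^{(r)}$ with $r\le\beta\rho_i$.
Bob's next ball $B_{i+1}\subset B_i$, of radius at least $\beta\rho_i$,
must miss at least half of them. He always has a legal move if $\beta$ is
small enough in terms of $e$.

\begin{lem}[{\cite[Lemma 2.1]{BFS}; see also \cite[\S5]{KW}}]\label{percentage}
If Alice can force $E\cap\bigcap_iB_i\ne\varnothing$ in the percentage game
for all sufficiently small $\beta$, then $E\subset\R^e$ is HAW.
\end{lem}

It is enough to find a strategy that wins all plays with $\rho_i\to0$.
Indeed, Bob can produce such a play inside any ball, so the existence of
the strategy makes $E$ dense. In every other play $\bigcap_iB_i$ contains a
ball, and therefore meets $E$.

We use the percentage rule only through the following halving argument,
which originates with Moshchevitin \cite{Mo}.

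\begin{lem}\label{halving}
Suppose that the current ball has radius $\rho$, and that fewer than $2^n$
hyperplanes are given. Alice can ensure that after $n$ further moves Bob's
ball misses the $\beta^n\rho$-neighborhoods of all of them. That ball has
radius at least $\beta^n\rho$.
\end{lem}

\begin{proof}
At each move she names those of the neighborhoods that still meet the
current ball, and she plays arbitrarily if there are none. This is legal,
because the current radius is at least $\beta^{n-1}\rho$. Each move at
least halves the length of her list.
\end{proof}

\section{A simplex lemma and reduction to quadratic polynomials}
\label{simplexsec}

We return to the general setting of Theorem \ref{spheres} and put
$$r_t=N_t^{-\ell/(2\ell+2)}.$$
Let $\pi$ be the orthogonal projection onto $P_\R$. It is defined over $K$.
We will repeatedly use the identity
\begin{equation}\label{cos}
1-x\cdot y=\tfrac12|x-y|^2\quad\text{for unit vectors }x,y .
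\end{equation}

\begin{lem}\label{simplex}
There is $\kappa>0$ such that for every $x_0\in S_P$ and every $t$, the set
$$\{\pi(y):y\in Y_t,\ |y-x_0|\le\kappa r_t\}$$
lies in an affine hyperplane of $P_\R$.
\end{lem}

\begin{proof}
Put $\rho=\kappa r_t$, and take points $y_i=v_i/\sqrt{m_t}$ of $Y_t$ with
$|y_i-x_0|\le\rho$, for $0\le i\le\ell$. Let $\Delta\in K$ be the
determinant of the vectors $\pi(v_i)-\pi(v_0)$, $1\le i\le\ell$, in a fixed
$K$-basis of $P$. We must show that $\Delta=0$. The module $\pi(L)$ is
finitely generated, so $\Delta$ lies in a fixed fractional ideal. Hence
either $\Delta=0$ or $|N_{K/\Q}(\Delta)|\ge c$, where $c>0$ depends only on
$K,q,L,P$. The constants $C$ below have the same dependence.

Let $\sigma$ be an embedding of $K$. The form $q^\sigma$ is positive
definite and $\pi^\sigma$ is an orthogonal projection for it. So the
vectors $\sigma(\pi(v_i))$ have length at most $\sigma(m_t)^{1/2}$, and
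$$|\sigma(\Delta)|\le C\sigma(m_t)^{\ell/2}.$$

At the identity embedding we can do better. Use an orthonormal basis of
$P_\R$ that starts with $x_0$. By \eqref{cos}, the first coordinate of
$\pi(y_i)-\pi(y_0)$, which is $(y_i-y_0)\cdot x_0$, is at most $\rho^2/2$
in absolute value. The other $\ell-1$ coordinates are at most $2\rho$.
Thus $|\Delta|\le Cm_t^{\ell/2}\rho^{\ell+1}$. Multiplying over all
embeddings,
$$|N_{K/\Q}(\Delta)|\le CN_t^{\ell/2}\rho^{\ell+1}=C\kappa^{\ell+1}.$$
This is less than $c$ if $\kappa$ is small.
\end{proof}

The hyperplane in the lemma may be nearly tangent to $S_P$. It then cuts
out a small sphere, which Alice cannot delete in one move. To handle this
we work in stereographic coordinates. Choose orthonormal coordinates in
$P_\R$ and define $\psi:\R^{\ell-1}\to S_P$ by
$$\psi(z)=\frac{(2z,\,|z|^2-1)}{1+|z|^2},\qquad\text{so that}\qquad
|\psi(z)-\psi(z_0)|^2=\frac{4|z-z_0|^2}{(1+|z|^2)(1+|z_0|^2)} .$$
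In particular $\psi$ is $2$-Lipschitz. For a polynomial
$F(w)=A|w|^2+b\cdot w+c$ on $\R^{\ell-1}$ put $\|F\|=\max(|A|,|b|,|c|)$.
Let $\cF$ be the set of such polynomials with $\|F\|=1$.

\begin{lem}\label{sublevel}
For every ball $B_1\subset\R^{\ell-1}$ there are $M,\varrho_0>0$ with the
following property. If $z_0\in B_1$, $0<\rho\le\varrho_0$ and
$3\rho\le\kappa r_t$, then there is $F\in\cF$ such that
$$\dist\big(\psi(z_0+\rho w),Y_t\big)\ge\frac{\rho}{M}\,|F(w)|
\quad\text{for all }|w|\le1 .$$
\end{lem}

\begin{proof}
Put $x_0=\psi(z_0)$. By Lemma \ref{simplex}, some nonzero affine function
$f$ on $P_\R$ vanishes at $\pi(y)$ for all $y\in Y_t$ with
$|y-x_0|\le3\rho$. After multiplying $f$ by a constant we can write
$$f(u)=a\,\frac{1-u\cdot x_0}{\rho^2}+\frac{b\cdot u}{\rho}+c,
\qquad b\in P_\R,\quad b\cdot x_0=0,\quad\max(|a|,|b|,|c|)=1 .$$
With $z=z_0+\rho w$, define $F_0(w)=(1+|z|^2)f(\psi(z))$.

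We first bound $\|F_0\|$ from below. Write $D=1+|z_0|^2$ and
$b=(b_*,b_\ell)$ with $b_*\in\R^{\ell-1}$. Using \eqref{cos} and
$b\cdot x_0=0$, we find
$$F_0(w)=\Big(\frac{2a}{D}+\rho b_\ell+\rho^2c\Big)|w|^2
+2\,(b_*+b_\ell z_0+\rho cz_0)\cdot w+cD .$$
The relation $b\cdot x_0=0$ reads $2b_*\cdot z_0=b_\ell(1-|z_0|^2)$, and it
implies $|b_*+b_\ell z_0|=|b|$. Since $D$ is bounded on $B_1$, it follows
that $\|F_0\|\ge c_1>0$ once $\varrho_0$ is small, with $c_1$ and
$\varrho_0$ depending only on $B_1$. Put $F=F_0/\|F_0\|$.

Now let $|w|\le1$ and $x=\psi(z)$. If $\dist(x,Y_t)>\rho$, the claim holds
with any $M\ge3$, because $|F(w)|\le3$. Otherwise let $y\in Y_t$ be nearest
to $x$. Then $|x-x_0|\le2\rho$ and $|y-x_0|\le3\rho$, so $f(\pi(y))=0$. By
\eqref{cos},
$$|(x-y)\cdot x_0|=\tfrac12\big||x-x_0|^2-|y-x_0|^2\big|
\le\tfrac52\rho\,|x-y| .$$
Therefore $|f(x)|=|f(x)-f(\pi(y))|\le4|x-y|/\rho$. As $1+|z|^2$ is bounded
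and $\|F_0\|\ge c_1$, the lemma follows.
\end{proof}

A sublevel set of $F\in\cF$ can be avoided by deleting two hyperplane
neighborhoods, at two different scales.

\begin{lem}\label{twostep}
Let $F\in\cF$ and $0<\eta\le1/8$. There is a hyperplane $\cL$ with the
following property. For every closed ball
$B'\subset\{|w|\le1\}\sm\cL^{(\eta)}$ of radius $r\in[\eta^4,\eta^3]$, there
is a hyperplane $\cL'$ such that $|F|\ge\eta^6/8$ on
$B'\sm\cL'^{(\eta r)}$.
\end{lem}

\begin{proof}
Write $F(w)=A|w|^2+b\cdot w+c$. If $|A|<1/8$ and $|b|<1/2$, then $|c|=1$
and $|F|\ge3/8$ on the unit ball, so any hyperplanes will do.

In the remaining cases we can arrange that $|\nabla F|\ge\eta/4$ on
$\{|w|\le1\}\sm\cL^{(\eta)}$. If $|A|<1/8$ and $|b|\ge1/2$, this holds for
every $\cL$. If $|A|\ge1/8$, take $\cL$ through the point $-b/2A$, where
the gradient vanishes.

Let $w_1$ be the center of $B'$, and let $\cL'$ be the zero set of the
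affine function $F(w_1)+\nabla F(w_1)\cdot(w-w_1)$. On $B'$ this function
differs from $F$ by at most $r^2$. Hence on $B'\sm\cL'^{(\eta r)}$ we have
$|F|\ge\eta^2r/4-r^2\ge\eta^2r/8\ge\eta^6/8$.
\end{proof}

\section{Completion of the proof: Alice's strategy}\label{completion}

As in \cite[\S5]{KW}, we group the constraints into windows and treat one
window in each stage of the game. The number of moves that Alice needs for
a window is logarithmic in its size, so long windows leave her enough time.

\begin{proof}[Proof of Theorem \ref{spheres}]
Two stereographic charts cover $S_P$. By Lemma \ref{percentage}, it
suffices to win the percentage game on $\R^{\ell-1}$ whose target is the
preimage of \eqref{target} under $\psi$. Fix a small $\beta\le1/8$. We may
assume that Bob's radii tend to zero.

Put $\omega=\ell/(2\ell+2)$, choose $n\ge1$ so large that
\begin{equation}\label{choosen}
1+\frac{7n\log(1/\beta)}{\omega\log\lambda}<2^n,
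\end{equation}
and let $\eta=\beta^n$. Let $B_1$ be Bob's first ball. Take $M,\varrho_0$
from Lemma \ref{sublevel}, with $\varrho_0$ at most the radius of $B_1$.
Put $\varrho_j=\eta^{7j}\varrho_0$. For $j\ge1$, the {\sl $j$th window\/}
is the set of levels $t$ with
\begin{equation}\label{window}
3\varrho_j\le\kappa r_t<3\varrho_{j-1}.
\end{equation}
All but finitely many levels belong to a window. By \eqref{lacunary} we
have $r_{t+1}\le\lambda^{-\omega}r_t$, so by \eqref{choosen} each window
has fewer than $2^n$ elements.

Stage $j$ begins with the first ball of radius at most $\varrho_j$. Let
$z_0$ be its center and $\rho$ its radius; then
$\beta\varrho_j<\rho\le\varrho_j$. For each $t$ in the $j$th window, Lemma
\ref{sublevel} gives a polynomial $F_t\in\cF$ in the variable
$w=(z-z_0)/\rho$. Lemma \ref{twostep} attaches to it a hyperplane, which we
write as $\cL_t$ in the variable $z$. Alice now does three things.

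\begin{enumerate}
\item She uses Lemma \ref{halving} to make Bob's ball miss all the sets
$\cL_t^{(\eta\rho)}$. After this the radius is at least $\eta\rho$.

\item She plays arbitrarily until the first ball $B'$ of radius
$\rho'\le\eta^3\rho$ appears. Then $\rho'>\beta\eta^3\rho\ge\eta^4\rho$.

\item Lemma \ref{twostep} applied to $B'$ gives a second hyperplane
$\cL_t'$ for each $t$ in the window. She uses Lemma \ref{halving} again to
make Bob's ball miss all the sets $\cL_t'^{(\eta\rho')}$.
\end{enumerate}

At the end the radius is at least
$\eta\rho'>\eta^5\beta\varrho_j>\varrho_{j+1}$. So stage $j+1$ has not yet
begun, and Alice plays arbitrarily until it does.

Let $z_\infty$ be the point common to all the balls, and let $t$ lie in the
$j$th window. With $z_0$ and $\rho$ as in stage $j$, Lemma \ref{twostep}
gives $|F_t((z_\infty-z_0)/\rho)|\ge\eta^6/8$. By Lemma \ref{sublevel} and
\eqref{window},
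$$\dist\big(\psi(z_\infty),Y_t\big)\ge\frac{\eta^6\rho}{8M}
\ge\frac{\beta\eta^{13}\varrho_{j-1}}{8M}
\ge\frac{\beta\eta^{13}\kappa}{24M}\,r_t .$$
The constant does not depend on $t$, so $\psi(z_\infty)$ belongs to
\eqref{target}.
\end{proof}

\section{Gaps near rational directions}\label{gaps}

In this section we prove Theorem \ref{failure}. We use the data
\eqref{data} and the circle $S=S_P$ with $P=K+K\mathbf i$. For $x\in S$ we
write $\cT(x,\ve)$ for the count of the corresponding rotation. Arc length
on $S$ is denoted by $|\cdot|$ and Galois conjugation by a prime. The
positive constants $c,C$ are absolute.

For nonzero $a\in\cO^2\subset P$ put $H(a)=|a|\,|a'|$; this is at least
$1$. Call $p\in S$ {\sl rational\/} if $p=a/|a|$ for some such $a$, and let
$H(p)$ be the least corresponding value of $H(a)$.

\begin{lem}\label{gap}
Let $p$ be rational with $H(p)\le Q$, and let $0<\rho\le1$ satisfy
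$\rho^{-4}Q^{-2}\ge2$. Then there is $b\in S$ with $|b-p|\le\rho$ such that
$$\cT(x,\rho/200)>\log_2(\rho^{-4}Q^{-2})\quad
\text{for all }x\in S\text{ with }|x-b|\le\rho/140 .$$
\end{lem}

\begin{proof}
Write $p=a/|a|$ with $H(a)\le Q$, and let
$t=\lfloor\log_2(\rho^{-4}Q^{-2})\rfloor$. Fix $s\in\{t-1,t\}$ and consider
the points $y=v/\sqrt{m_s}\in Y_s$ with $|y-p|\le2\rho$. The number
$\nu=2v\cdot a$ lies in $\cO$. By \eqref{cos} and the Cauchy--Schwarz
inequality,
$$\nu=\sqrt{m_s}\,|a|\,\big(2-|y-p|^2\big),\qquad
|\nu'|\le2\sqrt{m_s'}\,|a'| .$$
So $(\nu,\nu')$ lies in a fixed axis-parallel rectangle of area
$16\cdot2^{s/2}H(a)\rho^2\le16$. A nonzero element of $\cO$ has norm at
least $1$ in absolute value. Hence an axis-parallel rectangle of area less
than $1$ contains at most one point $(\nu,\nu')$, and there are at most
$17$ possibilities for $\nu$.

Since $\nu$ determines $|y-p|$, the distances from $p$ to the points of
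$Y_{t-1}\cup Y_t$ take at most $34$ values in $[0,2\rho]$. Choose
$\varphi\in[0,\rho]$ that differs from each of these values by at least
$\rho/70$, and choose $b\in S$ with $|b-p|=\varphi$. By the triangle
inequality, $\dist(b,Y_{t-1}\cup Y_t)\ge\rho/70$. By \eqref{nested}, each
$x$ in the statement is then at distance at least $\rho/140$ from all of
$Y_0,\dots,Y_t$. Proposition \ref{link} gives $\cT(x,\rho/200)\ge t+1$.
\end{proof}

Next we check, by a standard argument, that rational points are evenly
spread.

\begin{lem}\label{regular}
Distinct rational points of height at most $Q$ are at distance at least
$Q^{-2}$. Every arc $J\subset S$ contains at least $c|J|Q^2$ of them,
provided $Q$ is large enough in terms of $J$.
\end{lem}

\begin{proof}
If $a_1,a_2\in\cO^2$ are not parallel, then
$|\det(a_1,a_2)|\,|\det(a_1',a_2')|\ge1$. So the sine of the angle between
$a_1$ and $a_2$ is at least $1/H(a_1)H(a_2)$. This proves the first
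assertion, the case of antipodal points being trivial.

Let $x\in S$, and let $x^\perp\in S$ be orthogonal to it. Apply Minkowski's
theorem to the lattice $\{(a,a'):a\in\cO^2\}\subset\R^4$. It gives a
nonzero $a$ with
$$0\le a\cdot x\le Q/2,\qquad|a\cdot x^\perp|\le C/Q,\qquad|a'|\le1 .$$
For large $Q$ we get $H(a)\le|a|\le Q$ and
$\big|x-a/|a|\big|\le C/(Q|a|)$. Thus $S$ is covered by the arcs of radius
$C/(QH(p))$ about the rational points $p$ with $H(p)\le Q$. When $Q$ is
large, only points $p\in J$ are needed to cover the middle half of $J$.

By the first assertion, at most $C(|J|h^2+1)$ points $p\in J$ satisfy
$h\le H(p)<2h$. Summing over dyadic $h$, we see that the arcs with $p\in J$
and $H(p)\le\delta Q$ have total length at most $C\delta|J|+C/Q$. This is
at most $|J|/4$ if $\delta$ is a small absolute constant and $Q$ is large.
The other arcs therefore cover a set of measure at least $|J|/4$, and each
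has length at most $C/(\delta Q^2)$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
For part (a) put $\rho_j=4^{-j}/j$. For part (b) put $s=4-\tau$ and
$\rho_j=4^{-j/s}$. For large $j$, apply Lemma \ref{gap} with $Q=2^j$ and
$\rho=\rho_j$ to each rational point of height at most $2^j$. Let $W_j$ be
the union of the arcs of radius $\rho_j/140$ about the resulting points
$b$. With $\ve_j=\rho_j/200$ we have
\begin{equation}\label{large}
\cT(x,\ve_j)>\log_2(\rho_j^{-4}4^{-j})\quad\text{for }x\in W_j .
\end{equation}
Note that $\rho_j=o(4^{-j})$. So by Lemma \ref{regular}, for large $j$ the
centers $b$ are $\frac124^{-j}$-separated, and the middle half of a given
arc $J$ contains at least $c|J|4^j$ of them.

\smallskip
(a) Here the right side of \eqref{large} equals
$$3\log_2(1/\rho_j)+\log_2j=3\log_2(1/\ve_j)+\log_2\log_2(1/\ve_j)+O(1).$$
So it suffices to show that $W=\limsup W_j$ has full measure. Fix an arc
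$J$. For large $j$ we have $|W_j\cap J|\ge c|J|/j$. By separation, any arc
$I$ meets at most $C(|I|4^j+1)$ of the arcs of $W_j$. Hence, when $i\le j$
and $i$ is large in terms of $J$,
$$|W_i\cap W_j\cap J|\le C|J|4^i\,(\rho_i4^j+1)\,\rho_j
=C|J|\Big(\frac1{ij}+\frac{4^{i-j}}{j}\Big).$$
The second moment form of the Borel--Cantelli lemma now gives
$$|W\cap J|\ge\limsup_{n\to\infty}
\frac{\big(\sum_{j\le n}|W_j\cap J|\big)^2}
{\sum_{i,j\le n}|W_i\cap W_j\cap J|}\ge c|J|,$$
where the sums start from a large index. Since $c$ does not depend on $J$,
the Lebesgue density theorem shows that $W$ has full measure.

\smallskip
(b) Now the right side of \eqref{large} equals $\tau\log_2(1/\rho_j)$, so
it suffices to show that $\dim\limsup W_j\ge s$. We use the Mass
Transference Principle of Beresnevich and Velani \cite{BV}: if intervals
$B(b_i,r_i)$ have $r_i\to0$ and $\limsup B(b_i,r_i^s)$ has full measure,
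then $\limsup B(b_i,r_i)$ has Hausdorff dimension at least $s$.

In our case the enlarged arcs have radius
$(\rho_j/140)^s\ge4^{-j}/140$. For every arc $J$ and all large $j$ they
cover a subset of $J$ of measure at least $c|J|$. So their limsup set has
measure at least $c|J|$ in every $J$, and hence has full measure.
\end{proof}

\section{The whole group}\label{whole}

Theorem \ref{group} uses only a spectral estimate, so we prove it in a
general form. Let $G$ be a compact connected Lie group of dimension $d$,
with Haar probability measure $\mu$ and a bi-invariant Riemannian metric.

\begin{prop}\label{spectral}
Let $\Gamma_t\subset G$, $t\ge1$, be finite sets whose cardinalities $n_t$
satisfy $1<\lambda\le n_{t+1}/n_t\le\Lambda$. Suppose that, for some
constant $A$, the operators
$$A_tf(g)=\frac1{n_t}\sum_{\gamma\in\Gamma_t}f(\gamma^{-1}g)$$
have norm at most $At^An_t^{-1/2}$ on the functions of mean zero in
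$L^2(G)$. Then the following set is thick:
$$\Big\{g\in G:\ \liminf_{t\to\infty}
\big(n_t\sqrt t\,\big)^{1/d}\dist(g,\Gamma_t)>0\Big\}.$$
\end{prop}

\begin{proof}
Fix a smoothly embedded copy $E$ of $[0,1]^d$ in a given open set. Fix
$0<\delta<d$ and a set $Z\subset G$ of zero $(d-\delta)$-dimensional
Hausdorff measure. It is enough to find a point of our set in $E\sm Z$.

Let $c\in(0,1)$ be small and let $t_0$ be large; they are chosen below, in
this order. The constants $C,C_1$ do not depend on them. Put
$$\ve_t=c/\sqrt t,\qquad r_t=(\ve_t/n_t)^{1/d}.$$
A {\sl $t$-cube\/} is the image in $E$ of a closed dyadic cube with side
length in $(r_t/2,r_t]$. Cover $Z$ by balls whose radii $\rho_i$ satisfy
$0<\rho_i\le r_{t_0}$ and $\sum\rho_i^{d-\delta}\le1$. Say that such a ball
has level $t$ if $r_{t+1}<\rho_i\le r_t$.

Put $E_t=E$ for $t<t_0$. For $t\ge t_0$, let $E_t$ be the union of those
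$t$-cubes in $E_{t-1}$ which are at distance at least $r_t$ from $\Gamma_t$
and meet no ball of level $t$. We show by induction that
\begin{equation}\label{induct}
\mu(E_t)\ge(1-C_1\ve_t)\,\mu(E_{t-1})
\end{equation}
for a suitable $C_1$, where $c$ is chosen so that $4C_1c\le1$ and
$8C_1c\le\log\lambda$. Then the nested compact sets $E_t$ are nonempty, and
any point of their intersection is as required.

Let $t\ge t_0$ and suppose that \eqref{induct} holds at all earlier steps.
Put $s=t-\lceil\sqrt t\,\rceil$; we may assume that $s\ge t/4$. We have
$\sum_{i<t}\ve_i\le2c\sqrt t$ and $\sum_{s<i<t}\ve_i\le2c$. Therefore
\begin{equation}\label{density}
\mu(E_{t-1})\ge\mu(E)\,\lambda^{-\sqrt t/2},\qquad
\mu(E_{t-1})\le\mu(E_s)\le2\mu(E_{t-1}).
\end{equation}

Let $n$ be the number of $\gamma\in\Gamma_t$ within distance $r_s$ of
$E_s$, and let $V$ be the $2r_s$-neighborhood of $E_s$. As $E_s$ is a union
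of $s$-cubes, $\mu(V)\le C\mu(E_s)$. Let $f$ be the indicator function of
the ball of radius $r_s$ about the identity, divided by its measure. Then
$\|f\|_2^2\le Cr_s^{-d}=Cn_s/\ve_s$. For each of the $n$ points $\gamma$,
the ball of radius $r_s$ about $\gamma$ lies in $V$. Hence
\begin{align*}
n\le n_t\langle A_tf,1_V\rangle
&\le n_t\,\mu(V)+At^An_t^{1/2}\|f\|_2\,\mu(V)^{1/2}\\
&\le Cn_t\,\mu(E_s)\bigg(1+t^A\Big(\frac{n_s}{n_t\,\ve_s\,\mu(E_s)}\Big)^{1/2}\bigg).
\end{align*}
Now $n_s/n_t\le\lambda^{-\sqrt t}$. By \eqref{density}, the last bracket is
therefore at most $2$ if $t_0$ is large. So the cubes discarded at step $t$
because of $\Gamma_t$ have total measure at most
$$Cnr_t^d\le C\ve_t\,\mu(E_{t-1}).$$

There are at most $r_{t+1}^{\delta-d}$ balls of level $t$, and
$r_t/r_{t+1}$ is bounded. So the cubes discarded because of these balls
have total measure at most $Cr_t^\delta$. This decays exponentially in $t$.
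By \eqref{density}, it is at most $\ve_t\,\mu(E_{t-1})$ if $t_0$ is large.
Thus \eqref{induct} holds with a constant $C_1$ independent of $c$ and
$t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Let $\Gamma_t\subset\PU(2)$ be the set of Clifford+$T$ gates whose minimal
number of letters $T$ is $t$. For $t\ge1$ it has $n_t=36\cdot2^t$ elements
\cite{MA}. The operators $A_t$ are Hecke operators, and the Ramanujan bound
says that their norm on functions of mean zero is $O(t2^{-t/2})$; see
\cite{Sa,PSa}. Our metric on $\PU(2)$ is bi-Lipschitz equivalent to a
Riemannian one, so Proposition \ref{spectral} applies with $d=3$.

Remove the countably many Clifford+$T$ gates from the thick set that it
provides. Each remaining $U$ satisfies
$\dist(U,\Gamma_t)\ge c(U)\,(2^t\sqrt{t+1}\,)^{-1/3}$ for all $t\ge0$. So
$t=\cT(U,\ve)$ obeys
$$t+\tfrac12\log_2(t+1)\ge3\log_2(1/\ve)-C(U).$$
If $t\ge3\log_2(1/\ve)$ there is nothing to prove. Otherwise
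$\log_2(t+1)\le\log_2\log_2(1/\ve)+2$, and the theorem follows.
\end{proof}

\end{document}
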